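\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage[linktocpage]{hyperref}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{GW190521 and the ZTF19abanrhr flare under a continuum of mass-ratio priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present bounds on the odds of a common origin for the gravitational-wave signal GW190521 and the flare ZTF19abanrhr that hold simultaneously for an infinite-dimensional class of priors. Starting from published fixed-location evidences for the waveform model \texttt{NRSur7dq4}, we prove that no prior on the mass ratio $Q\in[1,4]$ with logarithmic slope between $-5$ and $0$ gives odds above $19.2:1$, or above $0.65:1$ if the flare is powered by a narrow jet. Freeing the total-mass prior raises the first ceiling to $33:1$. We show that the value $72:1$ reported for a prior uniform in $Q$ is incompatible with two other runs of the same study. We also obtain the exact worst-case trials factor for choosing the prior after a flare has been seen. For all priors with slopes between those of the uniform-in-$1/Q$ and uniform-in-$Q$ choices, it equals $1+\ln2\simeq1.69$. A single prior, built without knowledge of the flare, comes within this factor of the best odds in the class at every location.
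\end{abstract}

\maketitle

\section{Introduction}

Black-hole mergers inside active galactic nuclei (AGN) may be accompanied by optical flares. A secure identification of one such pair would reveal where the binary formed and provide a standard siren at cosmological distance. Since AGN also flare for other reasons, the identification rests on how well the flare matches the location inferred from the gravitational-wave (GW) signal. For heavy binaries, only a few cycles are observed, and this location depends on the prior placed on the masses.

The best-studied candidate pair is formed by GW190521 \cite{GW190521D,GW190521I} and the flare ZTF19abanrhr, found by the Zwicky Transient Facility (ZTF) \cite{flare}. From the \texttt{NRSur7dq4} \cite{NRSur} results of the LIGO, Virgo and KAGRA collaborations (LVK), Ashton \emph{et al.}~\cite{Ashton21} obtained odds of $2.4:1$ for a common source. It then emerged that the signal admits unequal-mass solutions that the LVK prior suppresses \cite{Nitz,Estelles,Olsen}. With a prior uniform in $Q=m_1/m_2\in[1,4]$, Calder\'on Bustillo \emph{et al.}~\cite{CB} reported odds of $72:1$. With a prior uniform in $q=1/Q$ they found $3.4:1$.

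Later work has not removed this spread. Morton \emph{et al.}~\cite{Morton} found about $400:1$ using another waveform model and a different mass distribution under each hypothesis. Population analyses that model the background of unrelated flares do not establish the association \cite{Palmese,Cabrera}. Closest to our work, Leong and Calder\'on Bustillo \cite{Leong} computed the odds directly as a ratio of evidences, with no density estimation, and added information from the remnant kick and spin. Their location-only odds are about $3:1$, but they use only the LVK prior. Each of these numbers refers to one prior. They do not tell us how large the odds could be for a prior that has not been tried, nor how much significance is lost by choosing the prior once the flare is known.\\

Here we answer both questions analytically. First, we extend the results of \cite{Leong} to every mass-ratio prior with logarithmic slope in $[-5,0]$, obtaining a ceiling of $19.2:1$. Second, we show that the value $72:1$ contradicts two other runs in \cite{CB}, whatever the likelihood. Third, we find the sharp trials factor for selecting a prior with hindsight, for any number of parameters, and a prior that makes such selection unnecessary. We perform no new parameter estimation. The inequalities are exact, and the numbers we quote for GW190521 are as accurate as their published inputs.

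\section{Analysis setup}

\paragraph{\textbf{Coincidence odds}}
Let $\theta=\{\mathrm{RA},\mathrm{DEC},d_L\}$ be the source location and $p_\pi(\theta\mid d)$ its posterior density, given the GW data $d$ and a prior $\pi$. Following \cite{Ashton18,Ashton21}, the odds for a flare at $\theta$ are
\begin{equation}
\OO_\pi(\theta)=\frac{\II_\pi(\theta)}{N},\qquad
\II_\pi(\theta)=\frac{p_\pi(\theta\mid d)}{b(\theta)} .
\label{eq:odds}
\end{equation}
Here $N=13$ is the number of comparable flares, and $b$ is the probability density for the location of an unrelated flare. As in \cite{Ashton21,CB,Leong}, our numerical values take $b$ to be the location prior. When no argument is shown, $\theta$ is the location of ZTF19abanrhr.

Consider a second prior $\pi'\propto w\,\pi$, where $w\geq0$ is a function of the source parameters. By Bayes' theorem, the joint posterior is multiplied by $w/\av{w}$, where $\av{\cdot}$ is the posterior average under $\pi$. Marginalising over everything except $\theta$ gives the standard re-weighting identity
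\begin{equation}
\frac{\OO_{\pi'}(\theta)}{\OO_{\pi}(\theta)}
=\frac{\av{w}_\theta}{\av{w}}\leq\frac{\sup w}{\av{w}},
\label{eq:reweight}
\end{equation}
where $\av{\cdot}_\theta$ is the posterior average conditional on $\theta$. Bounds of this type are familiar in robust Bayesian analysis \cite{DeRobertis}.\\

\paragraph{\textbf{Priors}}
We denote by $\PP[s_1,s_2]$ the class of all densities on $Q\in[1,4]$ that satisfy
\begin{equation}
s_1\leq\frac{\ln\pi(Q)-\ln\pi(Q')}{\ln Q-\ln Q'}\leq s_2
\quad\text{for all } Q\neq Q' .
\label{eq:class}
\end{equation}
Priors uniform in $Q$ and in $q$ have slopes $0$ and $-2$, respectively. The LVK prior is uniform in the redshifted component masses, so its density is proportional to $M/(1+Q)^2$, with $M$ the redshifted total mass. All three dependences on $Q$ lie in $\PP[-2,0]$. The larger class $\PP[-5,0]$ also contains every $p(q)\propto q^\beta$ with $-2\leq\beta\leq3$, all mixtures of these, and all broken power laws with such indices. Unless otherwise stated, the remaining priors are held fixed.\\

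\paragraph{\textbf{Published inputs}}
Table~I of \cite{Leong} gives two determinations of $\II$ for \texttt{NRSur7dq4} and the LVK prior. Their own runs yield $\log_{10}\II=1.587$, and earlier public runs yield $1.632$. For each hypothesis below, we adopt the larger of their two values. For the all-sky posterior we use the LVK medians and symmetric $90\%$ intervals, as listed in Table~I of \cite{CB}:
\begin{equation}
Q=1.26^{+0.73}_{-0.24},\qquad M=272^{+26}_{-27}\,M_\odot .
\label{eq:quantiles}
\end{equation}
A recent analysis with the same waveform model and a different algorithm finds a very similar mass ratio, $q=0.81^{+0.17}_{-0.29}$ \cite{Jan}.

\section{Results}

Table~\ref{tab:ceil} collects our ceilings on the odds and Table~\ref{tab:trials} our trials factors. We state the results here and prove them in the Appendices.\\

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
Hypothesis & LVK prior & $Q$ prior free & $Q$, $M$ free\\
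\hline
\rule{0pt}{3ex}%
Common location & $3.30$ & $\leq19.2$ & $\leq33$\\
Diffusive flare & $2.50$ & $\leq14.6$ & $\leq25$\\
Jet & $0.111$ & $\leq0.65$ & $\leq1.2$\\
\end{tabular}
\caption{\textbf{Ceilings on the GW190521--ZTF19abanrhr odds.} The first column of numbers is the input from \cite{Leong}. The second holds for every prior in $\PP[-5,0]$. The third also allows any total-mass prior with logarithmic slope in $[0,1]$, on the part of the LVK support with $M\geq200\,M_\odot$. All entries use the LVK distance prior.}
\label{tab:ceil}
\end{table}

\paragraph{\textbf{Association with ZTF19abanrhr}}
Suppose that the factor $(1+Q)^{-2}$ in the LVK prior is replaced by any $\pi\in\PP[-5,0]$. For every likelihood that reproduces Eq.~\eqref{eq:quantiles}, and at every location, we find (Appendix~\ref{app:ceil})
\begin{equation}
\OO_\pi(\theta)\leq5.82\;\OO_{\rm LVK}(\theta).
\label{eq:ceil}
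\end{equation}
With $\OO_{\rm LVK}=10^{1.632}/13$, this gives
\begin{equation}
\OO_\pi\leq19.2\qquad\text{for all }\pi\in\PP[-5,0].
\end{equation}
No knowledge of the posterior at the flare location is needed. In particular, the bound allows for a narrow high-likelihood mode there, at whichever mass ratio is most favourable.

Ref.~\cite{CB} also changed the total-mass prior from $\propto M$ to uniform. If we allow any slope between these two on $M\geq200\,M_\odot$, the factor $5.82$ becomes $9.87$ and the ceiling becomes $33$. This mass range contains the $90\%$ interval $225$--$287\,M_\odot$ of the preferred run of \cite{CB}.

The ceilings scale linearly with their input. To reach $72$, the larger of the two evidence ratios in \cite{Leong} would have to be too small by more than a factor of two.\footnote{Ref.~\cite{CB} uses a distance prior uniform in the source frame, while the LVK prior is $\propto d_L^2$. With the former and the LVK mass prior, Ref.~\cite{CB} lists odds of $2.4$, $2.9$ and $4.6$, comparable to our input. The tests in Eqs.~\eqref{eq:test1} and \eqref{eq:test2} compare runs with identical distance priors.}\\

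\paragraph{\textbf{Consistency of the published odds}}
The value $72$ can also be tested without \cite{Leong}. Label the runs of \cite{CB} by $Q4$ (uniform in $Q\leq4$), $Q6$ (uniform in $Q\leq6$) and $q4$ (uniform in $q\geq1/4$). They share one likelihood, so Eq.~\eqref{eq:reweight} requires (Appendix~\ref{app:compare})
\begin{align}
\OO_{Q4}&\leq16\,\OO_{q4}<55,\label{eq:test1}\\
\OO_{Q4}&\leq\frac{\OO_{Q6}}{P_{Q6}(Q\leq4\mid d)}<51 .\label{eq:test2}
\end{align}
The reported $\OO_{Q4}=72$ violates both, by more than the stated accuracy of the density estimates. The rise from $3.4$ to $72$ therefore \textit{cannot be an effect of the prior alone}. Either the $Q4$ value is too high, or the $q4$ and $Q6$ results are both in error. Only the first option is needed to remove the conflict with Table~\ref{tab:ceil} as well.\\

\paragraph{\textbf{Emission mechanism}}
Ref.~\cite{Leong} requires a remnant that powers a diffusive flare to be kicked into the hemisphere facing the observer (their conservative case). For a jet, the line of sight must in addition lie within $10^\circ$ of the remnant spin axis. The prior probabilities of these conditions do not depend on the masses, so Eq.~\eqref{eq:ceil} applies to the combined odds too (Appendix~\ref{app:ceil}). The inputs are combined Bayes factors of $10^{1.512}$ and $10^{0.161}$, respectively.\footnote{The latter is the product of the location and jet factors, $10^{1.632}$ and $10^{-1.471}$, in the second row of Table~I of \cite{Leong}. It exceeds both combined values printed there, and is thus the conservative choice.} We obtain ceilings of $14.6$ and $0.65$. The jet interpretation remains less probable than a random coincidence for every prior in $\PP[-5,0]$.\\

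\begin{table}[t]
\centering
\begin{tabular}{l|cc}
Priors that may be tried & $\kappa$ & Trials factor\\
\hline
\rule{0pt}{3ex}%
$\pi\propto Q^{s}$, $-2\leq s\leq0$ & $16$ & $8/5$\\
$\PP[-2,0]$ & $16$ & $1+\ln2\simeq1.69$\\
$\PP[-5,0]$ & $1024$ & $1+\frac52\ln2\simeq2.73$\\
Any weight $1\leq w\leq16$ & -- & $16$\\
\end{tabular}
\caption{\textbf{Trials factors for choosing the prior after seeing the flare.} Each is the smallest $\TT$ for which Eq.~\eqref{eq:fap} holds for all likelihoods and thresholds.}
\label{tab:trials}
\end{table}

\paragraph{\textbf{Trials factor}}
For a prior fixed in advance, unrelated flares produce odds of at least $t$ with probability at most $1/t$. This is the usual bound for Bayes factors \cite{Shafer}. It fails if the prior is chosen to suit the flare, which is a form of the look-elsewhere effect \cite{Gross}. Counting the priors is of no use, since there are infinitely many.

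We treat a general class. Let $x_1,\dots,x_n$ be functions of the source parameters with values in the box $B=\prod_i[0,\ell_i]$, and let $\pi_0$ be a reference prior. The class $\WW$ consists of all priors $\pi\propto w(x)\,\pi_0$ with
\begin{equation}
|\ln w(x)-\ln w(y)|\leq D(x,y)\equiv\sum_iL_i|x_i-y_i| .
\label{eq:W}
\end{equation}
The ratio of two such priors can vary by a factor $\kappa_i=e^{2L_i\ell_i}$ along $x_i$. We recover $\PP[s_1,s_2]$ for $x=\ln Q$, $\pi_0\propto Q^{(s_1+s_2)/2}$ and $L=(s_2-s_1)/2$.

Suppose that the class is specified without reference to the flares, and that the $N$ flare locations $\theta_j$ are drawn from $b$ independently of the GW data. Then (Appendix~\ref{app:trials})
\begin{equation}
P\Big[\max_j\,\sup_{\pi\in\WW}\OO_\pi(\theta_j)\geq t\Big]\leq\frac{\TT}{t},
\label{eq:fap}
\end{equation}
where
\begin{equation}
\TT=\prod_{i=1}^n\Big(1+\frac14\ln\kappa_i\Big).
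\label{eq:T}
\end{equation}
\textit{No smaller constant is valid for all likelihoods.} The bound holds for every realisation of the GW data. It does not require the waveform model, the noise model or any prior in $\WW$ to be correct.

Thus, although a change of prior can move the odds of one flare by a factor $\kappa$, its cost in significance grows only as $\ln\kappa$. For $\PP[-2,0]$ the whole class costs less than a Bonferroni correction for two priors. Odds of $72$, had they been accurate, would have guaranteed a false-alarm probability below $2.4\%$ despite any tuning within this class. Odds at our ceiling of $19.2$ would guarantee only about $9\%$.

Restricting the search to pure power laws saves very little. For $\kappa\leq20$, their sharp factor is (Appendix~\ref{app:power})
\begin{equation}
\TT_{\rm pow}=\frac{2\sqrt\kappa}{1+\sqrt\kappa},
\label{eq:Tpow}
\end{equation}
which is $8/5$ for $\kappa=16$. In contrast, the bound on the slope is essential, as the last row of Table~\ref{tab:trials} shows.\\

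\paragraph{\textbf{A flare-blind prior}}
Let $\mu$ be the posterior distribution of $x$ under $\pi_0$, and define
\begin{equation}
\pi_\star\propto\frac{\pi_0}{k(x)},\qquad k(x)=\int e^{-D(x,y)}\,\mu(dy).
\label{eq:blind}
\end{equation}
This prior belongs to $\WW$, and its joint posterior obeys
\begin{equation}
p_\pi(\,\cdot\mid d)\leq\TT\,p_{\pi_\star}(\,\cdot\mid d)
\quad\text{for all }\pi\in\WW .
\label{eq:dominate}
\end{equation}
In particular, $\OO_{\pi_\star}(\theta)\geq\sup_\pi\OO_\pi(\theta)/\TT$ at every location. Since $\pi_\star$ uses the GW data, it is not a statement of prior belief. It does give a normalised sky map before any flare is known, and so its odds need no trials factor.

For $\PP[-2,0]$, one runs once with $\pi_0\propto1/Q$ and divides the weight of each sample $Q$ by the posterior average of $\min(Q/Q',Q'/Q)$ over $Q'$. The resulting map retains at least $59\%$ of the odds of the best prior chosen with hindsight. A member of the class fixed before the GW data can guarantee at most $25\%$ (Appendix~\ref{app:trials}).\\

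\paragraph{\textbf{Source parameters}}
Equation~\eqref{eq:dominate} bounds the probability of any region of parameter space. For example, a region with $94.1\%$ credibility under $\pi_\star$ has at least $90\%$ credibility under every prior in $\PP[-2,0]$. This applies to the component masses, and hence to statements about the pair-instability gap. If $\mu$ is conditioned on the line of sight to a flare, it also applies to the distance that enters a measurement of the Hubble constant.\\

{\it\textbf{Discussion.}}
The dependence of the GW190521--ZTF19abanrhr odds on the mass-ratio prior has so far been explored one prior at a time. We have bounded it over a whole class. Given the direct evidence calculations of \cite{Leong}, no prior in $\PP[-5,0]$ raises the odds above $19.2:1$, and none favours a jet. The difficulty with the value $72:1$ is numerical. Choosing the prior after the flare was known costs only a factor $1.69$, but that value is inconsistent with the other runs. Our inequalities cannot identify the source of the error, for which new sampling would be required.

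Our bounds on ratios of odds do not depend on $N$ or $b$. The absolute odds do, and they also omit the probability that a merger produces a visible flare, which Ref.~\cite{Cabrera} limits to about $3\%$ for the population as a whole. Any such factor that is independent of the masses multiplies all of Table~\ref{tab:ceil}. If the true density of unrelated flares is only known to be below $\Gamma b$, the right-hand side of Eq.~\eqref{eq:fap} is multiplied by $\Gamma$.

Finally, our ceilings concern quasi-circular \texttt{NRSur7dq4} waveforms with $Q\leq4$ and one mass prior under both hypotheses. They do not cover the analysis of \cite{Morton}, or the highly eccentric solution favoured in \cite{Jan}. Equations~\eqref{eq:fap}--\eqref{eq:dominate} hold for any waveform model and any event, and the $x_i$ may include spins, eccentricity or redshift.

\section*{Acknowledgements}
This work relies on the results tabulated in Refs.~\cite{CB,Leong}, which are based on public LIGO and Virgo data.

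\appendix

\section{Ceilings on the odds}
\label{app:ceil}

\subsection{Mass-ratio prior}

Allowing for rounding, Eq.~\eqref{eq:quantiles} shows that the $5\%$ quantile of $Q$ is at least $1.01$, the median lies in $[1.25,1.27]$, and the $95\%$ quantile is at most $2$. The weight relative to the LVK prior is $w(Q)=(1+Q)^2\pi(Q)$ for $Q\leq4$, and zero otherwise. Fix any $Q_0\in[1,4]$. For $\pi\in\PP[-5,0]$, Eq.~\eqref{eq:class} gives
\begin{equation}
\frac{w(Q)}{w(Q_0)}\geq\frac{(1+Q)^2}{(1+Q_0)^2}\times
\begin{cases}1,&Q\leq Q_0,\\ (Q_0/Q)^5,&Q_0<Q\leq4.\end{cases}
\label{eq:g}
\end{equation}
We bound the posterior average of this ratio in three cases.

(i) $Q_0\geq2$. The lowest $95\%$ of the posterior has $Q\leq Q_0$. Splitting it at the $5\%$ quantile and the median, and using $(1+Q_0)^2\leq25$,
\begin{align}
25\,\frac{\av{w}}{w(Q_0)}&\geq0.05\,(2)^2+0.45\,(2.01)^2+0.45\,(2.25)^2\nonumber\\
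&>4.296 .
\label{eq:case1}
\end{align}

(ii) $1.27\leq Q_0<2$. The lower half of the posterior has $Q\leq Q_0$, and there the ratio is at least $4/9$. Hence $\av{w}/w(Q_0)\geq2/9$.

(iii) $Q_0<1.27$. Consider again the lower half, where $Q\leq1.27$. If $Q\leq Q_0$, the ratio is at least $4/2.27^2>0.77$. If $Q>Q_0$, it is at least $\phi(Q)/\phi(Q_0)$, with $\phi(Q)=(1+Q)^2/Q^5$. Since $\phi$ decreases, this is at least $\phi(1.27)/\phi(1)>0.389$. Hence $\av{w}/w(Q_0)>0.194$.

The weakest bound is the first, $4.296/25\simeq0.172$. As $Q_0$ was arbitrary, $\sup w/\av{w}\leq25/4.296<5.82$, and Eq.~\eqref{eq:reweight} gives Eq.~\eqref{eq:ceil}. The constant is insensitive to the lower bounds on the quantiles: replacing both $2.01$ and $2.25$ by $2$ would only raise it to $6.58$.

\subsection{Total-mass prior}

The weight is now $w(Q)v(M)$, where $v$ has logarithmic slope in $[-1,0]$ for $M\geq200\,M_\odot$ and vanishes below. For any $M_0\geq200\,M_\odot$ and any $M\in[200,299]\,M_\odot$,
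\begin{equation}
\frac{v(M)}{v(M_0)}\geq\min\Big(1,\frac{M_0}{M}\Big)\geq\frac{200}{299}.
\end{equation}
By Eq.~\eqref{eq:quantiles}, at most $10\%$ of the posterior lies outside this interval. We discard that part in the least favourable way, so that no assumption is made on the correlation of $M$ and $Q$. In case (i), the last coefficient in Eq.~\eqref{eq:case1} drops from $0.45$ to $0.35$, which leaves more than $3.789/25\simeq0.152$. Cases (ii) and (iii) leave $0.4\times4/9$ and $0.4\times0.389$, both of which are larger. Therefore
\begin{equation}
\frac{\sup wv}{\av{wv}}\leq\frac{25}{3.789}\times\frac{299}{200}<9.87 .
\end{equation}

\subsection{Emission conditions}

Let $E$ be a condition on the direction of the observer. Under the association hypothesis, the prior is restricted to $E$ and divided by its prior probability $P_\pi(E)$, so the combined odds are \cite{Leong}
\begin{equation}
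\OO^E_\pi=\OO_\pi\,\frac{P_\pi(E\mid d,\theta)}{P_\pi(E)} .
\end{equation}
At fixed masses and spins, the observer direction is isotropic under the prior. Reversing it preserves the angle to the spin axis and flips the sign of the kick along the line of sight. Hence $P_\pi(E)=1/2$ for the diffusive flare and $P_\pi(E)=(1-\cos10^\circ)/2$ for the jet, for every mass prior. The argument leading to Eq.~\eqref{eq:reweight} then gives $\OO^E_{\pi'}/\OO^E_\pi=\av{w}_{\theta,E}/\av{w}\leq\sup w/\av{w}$, and the constants above apply unchanged.

\section{Comparison with Calder\'on Bustillo et al.}
\label{app:compare}

Table~II of \cite{CB} lists $\II_{Q4}=937.1$, $\II_{Q6}=611.7$ and $\II_{q4}=44.2$. The three runs are described as differing only in the mass-ratio prior.

Going from $q4$ to $Q4$, the weight is $w=Q^2\in[1,16]$. Equation~\eqref{eq:reweight} gives $\II_{Q4}\leq16\times44.2=707.2$, which is Eq.~\eqref{eq:test1}.

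Going from $Q6$ to $Q4$, the weight is the indicator of $Q\leq4$, which gives the first inequality in Eq.~\eqref{eq:test2}. Ref.~\cite{CB} reports $P_{Q6}(Q\geq4\mid d)<0.03$. Its odds are computed after a further re-weighting by $1/(1+z)$, which may not be included in that probability. This weight is at most one. Since the run has $z=0.50^{+0.43}_{-0.30}$, its average is at least $0.95/1.94>0.489$. The re-weighted probability is thus below $0.03/0.489<0.062$, and $\II_{Q4}\leq611.7/0.938<653$.

The accuracy quoted in \cite{CB} for the density estimates is about $5\%$, or $10\%$ for the $Q\leq6$ analysis. Shifting each number by this amount in the most favourable direction gives $\II_{Q4}\geq890$, against upper bounds of $743$ and $719$. Both conflicts remain.

\section{Trials factor and flare-blind prior}
\label{app:trials}

The construction below normalises the upper envelope of a family of densities, an idea due to Shtarkov \cite{Shtarkov}. The normalising constant is related to maximal leakage \cite{Issa}, and bounds on leakage under ratio constraints are known in differential privacy \cite{Alvim}. For the class $\WW$, the constant turns out to be the order-zero diversity of Leinster and Cobbold \cite{Cobbold}. The inequality $c\leq\TT$ below is then a case of the maximum-diversity theorem \cite{Meckes,Roff}, with $\TT$ the magnitude of the box $B$ \cite{Leinster}. We include a short proof for completeness. To our knowledge, the identification of this quantity as the sharp trials factor for prior selection is new, as is Eq.~\eqref{eq:Tpow}.

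\subsection{The envelope of the posteriors}

Write $K(x,y)=e^{-D(x,y)}$, and let $p_0$ be the joint posterior under $\pi_0$. Equation~\eqref{eq:W} gives $w(y)\geq w(x)K(x,y)$. Averaging over $y$ with the measure $\mu$,
\begin{equation}
\frac{w(x)}{\av{w}}\leq\frac{1}{k(x)} .
\label{eq:env}
\end{equation}
By the triangle inequality, $K(x,y)\leq e^{D(x,x')}K(x',y)$. Hence each function $K(\cdot,y)$ satisfies Eq.~\eqref{eq:W}, and so do $k$ and $1/k$. This shows that $\pi_\star\in\WW$. Its posterior is $p_0/(c\,k)$, where
\begin{equation}
c=\int\frac{\mu(dx)}{k(x)} .
\end{equation}
Equation~\eqref{eq:env} now reads $p_\pi\leq c\,p_{\pi_\star}$. To obtain Eq.~\eqref{eq:dominate}, it remains to show that $c\leq\TT$.

\subsection{Bounding the normalisation}

On $[0,\ell_i]$ define the measure
\begin{equation}
\omega_i=\tfrac12\left(\delta_0+\delta_{\ell_i}+L_i\,dy\right).
\end{equation}
Direct integration gives $\int e^{-L_i|x-y|}\omega_i(dy)=1$ for all $x\in[0,\ell_i]$. The total mass is $1+L_i\ell_i/2=1+\frac14\ln\kappa_i$. The product measure $\omega$ therefore satisfies
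\begin{equation}
\int K(x,y)\,\omega(dy)=1,\qquad\omega(B)=\TT .
\label{eq:omega}
\end{equation}

For finite measures, let $(\alpha,\alpha')=\iint K\,d\alpha\,d\alpha'$. This form is positive semi-definite, because the Fourier transform of the kernel, $\prod_i2L_i/(L_i^2+\xi_i^2)$, is positive. Put $\nu=\mu/k$. By Eq.~\eqref{eq:omega}, $(\nu,\omega)=c$ and $(\omega,\omega)=\TT$. Using $2/[k(x)k(y)]\leq k(x)^{-2}+k(y)^{-2}$ and the symmetry of $K$,
\begin{equation}
(\nu,\nu)\leq\iint\frac{K(x,y)}{k(x)^2}\,\mu(dx)\,\mu(dy)=c .
\end{equation}
The Cauchy--Schwarz inequality gives $c^2\leq c\,\TT$, as required.

\subsection{False-alarm probability}

Fix the GW data. Since $\pi_\star$ does not depend on the flares, $\II_{\pi_\star}(\theta_j)$ has expectation $\int\II_{\pi_\star}b\,d\theta\leq1$. By Eq.~\eqref{eq:dominate}, the event in Eq.~\eqref{eq:fap} requires $\II_{\pi_\star}(\theta_j)\geq Nt/\TT$ for some $j$. By Markov's inequality, this has probability at most $\TT/(Nt)$ for each flare. Summing over the $N$ flares proves Eq.~\eqref{eq:fap}.

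\subsection{Sharpness}

Take the standard setting in which the flares are independent, $b$ is the location prior, and under $\pi_0$ the variable $x$ is independent of $\theta$ with positive density on $B$. Any posterior that has a density with respect to $\pi_0$ arises from some likelihood, so it suffices to construct a posterior. We do not claim that this worst case is realised by a GW signal.

Divide $B$ into finitely many boxes $B_r$ of $D$-diameter at most $\epsilon$, and choose points $y_r\in B_r$. For $Nt\geq\TT$, set $a=e^{-2\epsilon}\TT/(Nt)$. Choose disjoint regions $A_r$ of locations with $\int_{A_r}b\,d\theta=a\,\omega(B_r)/\TT$. Let the posterior of $\theta$ be $b/a$ on the union of these regions. Given $\theta\in A_r$, let $x$ follow its prior restricted to $B_r$.

For a flare in $A_r$, use the weight $w=K(\cdot,y_r)$. Then $\av{w}_\theta\geq e^{-\epsilon}$. Each box has posterior probability equal to its $\omega$-measure divided by $\TT$, and $w$ varies within it by at most a factor $e^\epsilon$. Equation~\eqref{eq:omega} thus gives $\av{w}\leq e^{\epsilon}/\TT$, and by Eq.~\eqref{eq:reweight}
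\begin{equation}
\OO_\pi(\theta)\geq\frac{e^{-2\epsilon}\,\TT}{Na}=t .
\end{equation}
The false-alarm probability is therefore at least $1-(1-a)^N$. Its ratio to $\TT/t$ tends to one as $\epsilon\to0$ and $t\to\infty$.

If instead the weights obey only $1\leq w\leq16$, Eq.~\eqref{eq:reweight} bounds the trials factor by $16$. Repeating the construction with $R$ equally probable boxes, and taking $w=16$ on the box of the flare and $w=1$ elsewhere, gains a factor $16/(1+15/R)$. This tends to $16$, which gives the last row of Table~\ref{tab:trials}.

Finally, let $n=1$ and let $f(x)$ be the weight of a prior in $\WW$ fixed before the GW data. If the posterior concentrates at $x=0$ overall, but at $x=\ell$ near the flare, the weight $e^{Lx}$ beats $f$ by a factor approaching $e^{L\ell}f(0)/f(\ell)$. In the reverse situation, $e^{-Lx}$ beats it by a factor approaching $e^{L\ell}f(\ell)/f(0)$. One of these is at least $e^{L\ell}=\sqrt\kappa$, which equals $4$ for $\PP[-2,0]$.

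\section{Power-law priors}
\label{app:power}

Take the steepest power law as the reference prior and rescale $\ln Q$. The weights are then $e^{\gamma x}$, with $x\in[0,1]$ and $0\leq\gamma\leq\ln\kappa$. Let $f_\gamma=e^{\gamma x}/\av{e^{\gamma x}}$, and let $m(\gamma)$ and $V(\gamma)$ be the mean and variance of $x$ under $f_\gamma\mu$. Then $\partial_\gamma f_\gamma=(x-m)f_\gamma$ and $dm/d\gamma=V$. As in Appendix~\ref{app:trials}, the trials factor is bounded by the normalisation of the envelope, $c=\int\sup_\gamma f_\gamma\,d\mu$. Since $\sup_\gamma f_\gamma\leq1+\int(\partial_\gamma f_\gamma)_+d\gamma$,
\begin{equation}
c\leq1+\int_0^{\ln\kappa}G\,d\gamma,\qquad G=\int(x-m)_+f_\gamma\,d\mu .
\label{eq:cG}
\end{equation}

We need two bounds on $G$. Put $u=m(1-m)$ and $\bar m=\min(m,1-m)$. First, $(x-m)_+\leq(1-m)x$ on $[0,1]$, so
\begin{equation}
G\leq u .
\label{eq:G1}
\end{equation}
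Second, for $m\leq1/2$, the quadratic $h(x)=mx^2+(1-2m)x$ is non-negative on $[0,1]$ and satisfies $h(x)-(x-m)=m(1-x)^2\geq0$. Hence $(x-m)_+\leq h(x)$, and averaging gives
\begin{equation}
G\leq\bar m\,V+(1-\bar m)\,u .
\label{eq:G2}
\end{equation}
The reflection $x\to1-x$ preserves $G$, $V$ and $u$, so this also holds for $m>1/2$.

Now set $m_0=1/(1+\sqrt\kappa)$ and $u_0=m_0(1-m_0)$. For $1\leq\kappa\leq20$ we have $u_0>0.149>4/27$. We claim that
\begin{equation}
G\leq u_0+g\,V,\qquad g=(1-u_0/u)_+ .
\label{eq:G3}
\end{equation}
If $u\leq u_0$, this follows from Eq.~\eqref{eq:G1}. Otherwise, note that $(1-\bar m)u=\bar m(1-\bar m)^2\leq4/27<u_0$, which implies $g\leq\bar m$. We may thus average Eqs.~\eqref{eq:G2} and \eqref{eq:G1} with weights $g/\bar m$ and $1-g/\bar m$. The result is $G\leq gV+(1-g)u=gV+u_0$, as claimed.

Integrating Eq.~\eqref{eq:G3} and using $V\,d\gamma=dm$,
\begin{align}
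\int_0^{\ln\kappa}G\,d\gamma&\leq u_0\ln\kappa+\int_{m_0}^{1-m_0}\Big[1-\frac{u_0}{m(1-m)}\Big]dm\nonumber\\
&=1-2m_0,
\end{align}
because $2\ln[(1-m_0)/m_0]=\ln\kappa$. By Eq.~\eqref{eq:cG}, $c\leq2(1-m_0)$, which is Eq.~\eqref{eq:Tpow}.

For sharpness, take disjoint regions $A_0$ and $A_1$, each with probability $(1-m_0)/(Nt)$ under $b$. Give them posterior probabilities $1-m_0$ and $m_0$, distributed within each in proportion to $b$. Let $x$ concentrate at $0$ on $A_0$ and at $1$ on $A_1$. In this limit, the choice $\gamma=0$ gives odds $t$ on $A_0$. The choice $\gamma=\ln\kappa$ raises the posterior probability of $A_1$ to $1-m_0$, and gives odds $t$ there. Each flare falls in $A_0\cup A_1$ with probability $\TT_{\rm pow}/(Nt)$, so the constant cannot be lowered.

\end{document}
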